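\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Br}{\mathbf{B}^r}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\fin}{\hfill$\square$\medskip}

\begin{document}
\title{Efficient Indirect Inference Under Arbitrary Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The auxiliary models used in Indirect Inference (I-I) are often subject to inequality constraints. Frazier and Renault (2020) prove asymptotic normality of an I-I estimator in this setting when the auxiliary parameters are identified, the auxiliary Hessian and score variance are nonsingular, and the Kuhn-Tucker multipliers vanish in the limit. We construct an I-I estimator that needs none of these conditions and no continuity of the simulator. It is asymptotically Gaussian along every drifting sequence of structural parameters, including sequences that reach the boundary. Its variance is never larger than theirs, and it attains the efficiency bound of the limit experiment generated by the auxiliary score. For analytic auxiliary models, this bound is the same under all constraints that leave a nonempty interior. Up to the usual simulation factor, it is the Cram\'er-Rao bound for stable laws with a skewed Student-t auxiliary model, and for stochastic volatility at zero persistence with a Student-t GARCH(1,1) auxiliary model.
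\end{abstract}

\section{Introduction}

Indirect Inference (I-I), due to Smith (1993), Gourieroux, Monfort and Renault (1993) and Gallant and Tauchen (1996), estimates structural parameters $\theta$ by making an auxiliary model behave alike on observed and simulated data. The auxiliary parameters $\beta$ must often satisfy inequality constraints, and their estimator is then not asymptotically normal in general. Calzolari, Fiorentini and Sentana (2004) (hereafter, CFS) respond by also matching the Kuhn-Tucker (hereafter, KT) multipliers. Frazier and Renault (2020) (hereafter, FR) instead take one Newton step from the constrained estimator, which gives their feasible unconstrained (hereafter, FUNC) estimator of $\beta$.

The main result of FR, their Theorem 2, concerns drifting true values $\theta_T\to\theta^0$ and $H$ simulated paths. With optimal weighting, their estimator satisfies
\begin{equation}\label{FR}
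\sqrt T(\widehat\theta^s_{T,H}-\theta_T)\to_d N\big(0,(1+1/H)\,\Omega^*\big),\qquad
\Omega^*=\big(D_0'[\cI^0]^{-1}D_0\big)^{-1}.
\end{equation}
Here $\cI^0$ is the asymptotic variance of the auxiliary score at the pseudo-true value $\beta^0$, and $D_0$ is the Jacobian of its mean with respect to $\theta$. Besides convergence and smoothness conditions, the result requires the following.

\smallskip
\noindent(i) The auxiliary criterion identifies $\beta^0$.

\noindent(ii) The auxiliary Hessian and $\cI^0$ are nonsingular, and a constraint qualification holds.

\noindent(iii) The population score vanishes at $\beta^0$, and hence so do the limiting KT multipliers.

\noindent(iv) The score at the single point $\beta^0$ identifies $\theta^0$, which is an interior point.
\smallskip

These conditions are restrictive in the examples that motivate constrained I-I. Conditions (i) and (ii) fail when the ARCH coefficient of a GARCH auxiliary model is zero. Condition (iii) fails whenever a constraint holds the auxiliary model away from its best fit, a case that FR leave open. Moreover, $\Omega^*$ is optimal only among choices of a weighting matrix. We ask whether a Gaussian limit is available without (i)--(iv), and how small its variance can be.

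Our first contribution is to find the limit law of the FR estimator for arbitrary KT multipliers (Theorem 1). Without (iii) it is no longer equivalent to the CFS estimator, and its estimating equations can vanish identically. Without (i), both estimators can have a non-Gaussian limit. A different estimator is therefore needed.

Our second and main contribution is such an estimator (Theorem 2). It never estimates $\beta$. It matches the auxiliary score at a slowly growing list of admissible values of $\beta$, and uses $HT+o(T)$ simulated observations in total. We drop (i)--(iii), allow $\theta^0$ to lie on the boundary, and ask only that the score \emph{function} identify $\theta^0$. In exchange, we assume a central limit theorem for the score at each admissible $\beta$ rather than at $\beta^0$ alone, and a convex structural parameter space. The matrix $\Omega^*$ in \eqref{FR} is replaced by $\Omega(\theta^0)\le\Omega^*$. We characterize equality, and a convolution theorem shows that no further reduction is possible in the limit experiment (Theorem 3).

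Our third contribution concerns the question, raised by CFS and FR, of how constraints affect the information about $\theta$. For analytic auxiliary models, constraints can change the bound only if they imply an analytic equality constraint, and every such equality does change it for some model (Theorem 4). We also verify our assumptions from primitives in the stochastic volatility and stable examples of FR.

Several ingredients come from earlier work. Efficient use of a growing list of moments goes back to Chamberlain (1987). The closest results are those on a continuum of moments in Carrasco and Florens (2002, 2014) and Carrasco, Chernov, Florens and Ghysels (2007). They use regularized weights, cover simulated moments, attain the Cram\'er-Rao bound with characteristic functions, and show that efficiency holds exactly when the true score lies in the closed span of the moments. Our $\Omega$ is their type of variance, applied to the auxiliary score function. To our knowledge, that theory is pointwise at an interior parameter value and does not study constraints on an auxiliary model. Efficient I-I has otherwise been sought by enlarging the auxiliary model (Gallant and Tauchen, 1996; Nickl and P\"otscher, 2010) or by using a constrained version of the structural model (Czellar, Frazier and Renault, 2022). We keep the auxiliary model fixed. Dovonon and Hall (2018) allow auxiliary parameters that are identified only at second order, but retain global identification. Leaving the parameter space through a Newton step is the device of Ketz (2018), recently extended by Fry (2026); both keep a nonsingular Hessian and an asymptotically centered score. Our last step is a batched Robbins and Monro (1951) recursion.

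Section 2 examines the existing estimators and defines the bound. Section 3 presents the new estimator and its properties, Section 4 treats the examples, and Section 5 concludes. Proofs are in the appendix.

\section{Arbitrary Constraints on the Auxiliary Model}

We observe $y_1,\dots,y_T$ from $P_\theta$, where $\theta$ lies in a compact convex set $\Theta\subset\R^d$ with nonempty interior. Paths of any length can be simulated from any $P_\theta$. For a path of length $n$, let $Q_n(\beta)$ be the auxiliary criterion and $s_n(\beta)=\partial Q_n(\beta)/\partial\beta\in\R^{d_\beta}$ its score. Let $L(\theta,\beta)$ be the probability limit of $s_n(\beta)$ under $P_\theta$, and let $D(\theta,\beta)=\partial L(\theta,\beta)/\partial\theta'$. The constraints define a set $\Br\subset\R^{d_\beta}$, which can be any nonempty set on which the score is defined. True values $\theta_T\in\Theta$ may drift with $T$. Matrix norms are operator norms, and matrix inequalities are in the positive semidefinite order.

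\subsubsection*{Example 1: Stochastic Volatility}
The stationary stochastic volatility (SV) model is
\[
y_t=\sqrt{h_t}\,e_t,\qquad \ln h_t=\alpha+\delta\ln h_{t-1}+\sigma_v v_t,\qquad (e_t,v_t)'\sim_{iid}N(0,\Id),
\]
with $\theta=(\alpha,\delta,\sigma_v)'$. The auxiliary model has conditional variance $\sigma_t^2=\psi+\varphi y_{t-1}^2+\pi\sigma^2_{t-1}$, started at $\sigma_1^2=\psi/(1-\pi)$, and unit-variance Student-t innovations with $\nu>2$ degrees of freedom. On the face $\varphi=0$, the criterion depends on $(\psi,\pi)$ only through $\psi/(1-\pi)$. Hence $\pi$ is not identified there, and the scores for $\psi$ and $\pi$ are proportional, so that $\cI^0$ is singular.

\subsubsection*{Example 2: $\alpha$-Stable Random Variables}
The data are iid with characteristic function
\[
\phi_\theta(t)=\exp\{i\mu t-\sigma^\alpha|t|^\alpha(1-i\tau\,\mathrm{sign}\,t)\},\qquad\theta=(\alpha,\tau,\mu,\sigma)'.
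\]
Here $\tau=\gamma\tan(\pi\alpha/2)$, with $\gamma\in[-1,1]$ the usual skewness parameter; unlike $\gamma$, $\tau$ remains identified at $\alpha=2$. Garcia, Renault and Veredas (2011) use as auxiliary model the skewed Student-t (hereafter, skew-t) density, which is proportional to
\[
\Big\{1+\frac{(y-\omega)_+^2}{\nu\ell^2\eta^2}+\frac{\eta^2(y-\omega)_-^2}{\nu\ell^2}\Big\}^{-(\nu+1)/2},\qquad \nu,\eta,\ell>0,
\]
and impose $\nu\le2$. FR report that this constraint binds in all of their replications.

\subsection{Existing Estimators When Constraints Bind}

Let $\hat\beta^r_T$ maximize $Q_T$ on $\Br$, and let $\nabla$ denote differentiation in $\beta$. The FUNC estimator is $\hat\beta^r_T+\hat b$, where $\hat b=-[\nabla s_T(\hat\beta_T^r)]^{-1}s_T(\hat\beta^r_T)$. Let $s_{TH}(\theta,\beta)$ be the average score of $H$ independent paths of length $T$, simulated with the same random numbers for all $\theta$. For a positive-definite $W$, the FR and CFS estimators minimize $m(\theta)'Wm(\theta)$, up to $o_P(1/T)$, with $m$ equal to
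\[
\bar m(\theta)=s_{TH}(\theta,\hat\beta^r_T)+\nabla s_{TH}(\theta,\hat\beta^r_T)\hat b
\quad\text{and}\quad
m^{CFS}(\theta)=s_{TH}(\theta,\hat\beta^r_T)-s_T(\hat\beta^r_T),
\]
respectively. The next assumption is used only to describe these two estimators.

\head{Assumption B0:} Under $\theta_T\to\theta^0\in\mathrm{Int}(\Theta)$, and for a compact neighborhood $\mathcal N$ of $\beta^0$ in $\Br$:

\noindent(i) $\hat\beta_T^r\to_P\beta^0$, and $\nabla L(\theta^0,\beta^0)$ is nonsingular.

\noindent(ii) For one simulated path, $\sqrt T(s_T-L,\nabla s_T-\nabla L)$ converges weakly, in the supremum norm on $\Theta\times\mathcal N$, to a centered Gaussian process with continuous paths.

\noindent(iii) $L$, $\nabla L$ and their derivatives in $\theta$ are continuous on $\Theta\times\mathcal N$.
\medskip

Write $(Z,\dot Z)$ for the limit in (ii) at $\theta^0$. For $b\in\R^{d_\beta}$, put
\[
L_b(\theta)=L(\theta,\beta^0)+\nabla L(\theta,\beta^0)b,\qquad D_b=\frac{\partial L_b(\theta^0)}{\partial\theta'},\qquad \cI_b=\Var\{Z(\beta^0)+\dot Z(\beta^0)b\}.
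\]

\head{Theorem 1:} Let Assumption B0 hold, and let $b=-[\nabla L(\theta^0,\beta^0)]^{-1}L(\theta^0,\beta^0)$. Suppose that $L_b(\theta)=L_b(\theta^0)$ only for $\theta=\theta^0$, and that $D_b$ has rank $d$. Then the FR estimator satisfies $\sqrt T(\widehat\theta^s_{T,H}-\theta_T)\to_d N(0,(1+1/H)\Omega_W(b))$, where
\[
\Omega_W(b)=(D_b'WD_b)^{-1}D_b'W\cI_bWD_b(D_b'WD_b)^{-1}.
\]
The same statement holds for the CFS estimator with $b$ replaced by $0$.\fin

The second statement is, for fixed $\theta$, due to CFS. The equivalence found by FR is the case $L(\theta^0,\beta^0)=0$. Two examples show what can go wrong outside their assumptions.

First, let $y_t\sim_{iid}N(\theta,1)$, $\Theta=[1,2]$, $Q_T(\beta)=-\bar y e^{-\beta}$ and $\Br=[-1,0]$. Whenever $\bar y>0$, the criterion is strictly concave, $\hat\beta^r_T=0$ and $\hat b=1$. Since $\nabla s_{TH}=-s_{TH}$, we get $\bar m(\theta)=0$ for \emph{every} $\theta$. The FR equations are empty, whereas the CFS equations match sample means.

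Second, let $y_t\sim_{iid}N((\theta,\theta)',\Id)$, $\Theta=[1,2]$, $Q_T(\beta)=-\frac12\|\bar y-(\beta_+,\beta_-)'\|^2$ and $\Br=\{1/2\le|\beta|\le3\}$. There are two pseudo-true values, $\pm\theta$, each with zero score and Hessian $-1$. With probability tending to one, $|\hat\beta^r_T|=\max(\bar y_1,\bar y_2)$, and both estimators match the larger coordinate of $\bar y$. At an interior $\theta$ their limit is $\max(G_1,G_2)+H^{-1/2}G_3$, with $G_i$ independent standard normal. This law is neither centered nor Gaussian.

\subsection{The Information in a Constrained Auxiliary Model}

The score is a valid statistic to match at every $\beta\in\Br$, whether or not $\beta$ fits the data. This suggests the following assumptions.

\head{Assumption B1:} (i) $L$, $D$ and a covariance kernel $\cI(\theta;\beta,\tilde\beta)$ are continuous for $\theta\in\Theta$ and $\beta,\tilde\beta\in\Br$. (ii) Whenever $\theta_n\to\theta$ in $\Theta$, the finite-dimensional distributions of $\sqrt n\{s_n(\cdot)-L(\theta_n,\cdot)\}$ under $P_{\theta_n}$, and their second moments, converge to those of a centered Gaussian process $Z$ with kernel $\cI(\theta;\cdot,\cdot)$.

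\head{Assumption B2:} (i) $L(\theta,\cdot)=L(\theta^0,\cdot)$ on $\Br$ only if $\theta=\theta^0$. (ii) $D(\theta^0,\cdot)u=0$ on $\Br$ only if $u=0$.
\medskip

Assumption B1 involves no uniformity in $\beta$ and no relation between paths simulated at different $\theta$. The kernel may be singular. Assumption B2 is implied by identification at any one value of $\beta$.

Fix a $\theta$ at which B2(ii) holds. For a set $\mathbf C$ of auxiliary values, let $\cE(\mathbf C)$ be the closed linear span in $L^2\oplus\R^d$ of the pairs
\[
\big(a'Z(\beta),\;D(\theta,\beta)'a\big),\qquad\beta\in\mathbf C,\ a\in\R^{d_\beta}.
\]
Each pair records the noise of a matched moment and its sensitivity to $\theta$. Write $\cE=\cE(\Br)$, and define $\Omega(\theta)=\Omega(\theta;\Br)$ by
\begin{equation}\label{bound}
v'\Omega(\theta)v=\min\{E\zeta^2:(\zeta,v)\in\cE\},\qquad v\in\R^d.
\end{equation}
By B2(ii), the feasible set is a nonempty closed affine space. The minimizer is its unique element orthogonal to $\{\zeta:(\zeta,0)\in\cE\}$, so it equals $v'\xi$ for a Gaussian vector $\xi$ with variance $\Omega(\theta)$. If $(\zeta,v)\in\cE$, then $\zeta-v'\xi$ is orthogonal to $\xi$. In particular,
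\begin{equation}\label{cov}
\Cov\{Z(\beta),\xi\}=D(\theta,\beta)\,\Omega(\theta),\qquad\beta\in\Br.
\end{equation}

To approximate the bound, fix a sequence $\beta_1,\beta_2,\dots$ dense in $\Br$. Let $S_{n,k}$, $L_k(\theta)$ and $D_k(\theta)$ stack $s_n$, $L$ and $D$ at $\beta_1,\dots,\beta_k$, and let $\cI_k(\theta)$ be the corresponding covariance matrix. Omitting $\theta$, define
\[
W_k=(\cI_k+k^{-1}\Id)^{-1},\quad\Omega_k=(D_k'W_kD_k)^{-1},\quad A_k=\Omega_kD_k'W_k,\quad V_k=A_k\cI_kA_k'.
\]

\head{Lemma 1:} Under B1 and B2, there are $k_0$, $c_0>0$ and a neighborhood $U$ of $\theta^0$ in $\Theta$ such that, for $k\ge k_0$ and $\theta\in U$:

\noindent(i) $\|L_k(\theta')-L_k(\theta)\|\ge c_0\|\theta'-\theta\|$ for all $\theta'\in\Theta$, and $\|D_k(\theta)u\|\ge c_0\|u\|$ for all $u$.

\noindent(ii) $\Omega(\theta)\le V_k(\theta)\le\Omega_k(\theta)$, and $\Omega_k(\theta)$ decreases to $\Omega(\theta)$ as $k\to\infty$.\fin

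\section{Efficient Indirect Inference With Any Constraints}

\subsection{The Estimator}

Fix $H>0$, not necessarily an integer, and a list length $k=k_T$. Put
\[
\kappa=1/(2d+4),\qquad\epsilon=T^{-\kappa},\qquad n_0=\lceil\sqrt T\rceil.
\]
Let $S_T=S_{T,k}$ be computed on the data. Each occurrence of $\tilde S_n(\theta)$ denotes $S_{n,k}$ computed on a \emph{new} independent path of length $n$ from $P_\theta$.

\head{Step 1.} On an $\epsilon$-net of $\Theta$ with $O(\epsilon^{-d})$ points, let $\tilde\theta$ minimize $\|\tilde S_{n_0}(\theta)-S_T\|$.

\head{Step 2.} Take a fixed closed ball in $\Theta$, with center $\theta^\circ$ and radius $r_0$, and put $\theta^*=(1-\epsilon)\tilde\theta+\epsilon\theta^\circ$. With $\mathbf e_i$ the $i$th unit vector, let $\hat D$ have columns $\{\tilde S_{n_0}(\theta^*+r_0\epsilon\mathbf e_i)-\tilde S_{n_0}(\theta^*)\}/(r_0\epsilon)$. Let $\hat\cI$ be $n_0$ times the sample covariance matrix of $\lceil1/\epsilon\rceil$ draws of $\tilde S_{n_0}(\tilde\theta)$. Form $\hat W$, $\hat\Omega$ and $\hat A$ from $(\hat D,\hat\cI)$ as above, with a generalized inverse if needed.

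\head{Step 3.} Let $J$ be the largest integer with $2^J\le H\sqrt T$, and let $n_j=\lceil2^{-j}HT\rceil$ for $1\le j\le J$. Starting from $\vartheta_J=\tilde\theta$, compute, for $j=J,\dots,1$,
\begin{equation}\label{rec}
\vartheta_{j-1}=\tfrac12\vartheta_j+\tfrac12\big[\bar\vartheta_j+\hat A\{S_T-\tilde S_{n_j}(\bar\vartheta_j)\}\big],
\end{equation}
where $\bar\vartheta_j$ is the projection of $\vartheta_j$ on $\{\theta\in\Theta:\|\theta-\tilde\theta\|\le\sqrt\epsilon\}$. The estimator is $\widehat\theta_T=\vartheta_0$.
\medskip

Steps 1 and 2 use $o(T)$ simulated observations, and Step 3 uses at most $HT+J$. Path $j$ receives weight $2^{-j}$, in proportion to its length, so the paths of Step 3 act as a single path of length $HT$. Simulation takes place only in $\Theta$, although $\widehat\theta_T$ may fall outside it.

\subsection{Asymptotic Theory}

Let $\mathcal W_2$ be the quadratic Wasserstein distance, and let $\mathcal L_{n,k}(\theta)$ be the law of $\sqrt n\{S_{n,k}-L_k(\theta)\}$ under $P_\theta$. Define
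\begin{align*}
N_k&=k+\sup_{\theta}\big\{\|D_k(\theta)\|+\mathrm{tr}\,\cI_k(\theta)\big\},\\
r_{k,T}&=\sqrt\epsilon+\sup_{\|\theta-\theta'\|\le2\sqrt\epsilon,\ n\ge\sqrt T}\big\{\|D_k(\theta)-D_k(\theta')\|+\mathcal W_2\big(\mathcal L_{n,k}(\theta),N(0,\cI_k(\theta'))\big)\big\}.
\end{align*}
We call $k_T\to\infty$ \emph{admissible} if $N_{k_T}^a\,r_{k_T,T}\to0$ for every $a>0$. This requires no further assumption.

\head{Lemma 2:} Under B1 there is a sequence $\bar k_T\to\infty$, not depending on the true value of $\theta$, such that every $k_T\to\infty$ with $k_T\le\bar k_T$ is admissible.\fin

We can now state the main result.

\head{Theorem 2:} Let B1 and B2 hold, let $k_T$ be admissible, and let $\theta_T\to\theta^0\in\Theta$.

\noindent(i) On a suitable probability space, there are $\mathcal G_T\sim N(0,V_T)$, with $V_T=V_{k_T}(\theta_T)$, such that
\[
\sqrt T(\widehat\theta_T-\theta_T)=(1+1/H)^{1/2}\,\mathcal G_T+o_P(1),\qquad\Omega(\theta_T)\le V_T\le\Omega(\theta^0)+o(1).
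\]
\noindent(ii) If $\theta_T-\theta^0=O(T^{-1/2})$, or if $\Omega(\cdot)$ is continuous at $\theta^0$, then $\hat\Omega\to_P\Omega(\theta^0)$ and
\[
\sqrt T(\widehat\theta_T-\theta_T)\to_d N\big(0,(1+1/H)\,\Omega(\theta^0)\big).
\]
\noindent(iii) If B2 holds at every point of $\Theta$, and $q_p$ is the $p$-quantile of $\chi^2_d$, then
\[
\liminf_{T\to\infty}\inf_{\theta\in\Theta}P_\theta\Big\{T(\widehat\theta_T-\theta)'\hat D'\hat W\hat D(\widehat\theta_T-\theta)\le(1+1/H)\,q_p\Big\}\ge p.
\]
\fin

The proof uses only that $H$ is bounded away from zero, so letting $H\to\infty$ with $T$ removes the factor $1+1/H$. Continuity cannot be dropped from (ii). Indeed, (ii) holds at each fixed $\theta\in U$, so by a diagonal argument a common limit along all sequences $\theta_T\to\theta^0$ forces $\Omega$ to be continuous at $\theta^0$. In the setting of (ii), the coverage in (iii) tends to $p$ whenever $\Omega(\theta^0)$ is nonsingular.

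An explicit $k_T$ is available under weak dependence in the sense of Wu (2005).

\head{Assumption B3:} There are $C<\infty$, $c\in(0,1)$ and iid innovations $\varepsilon_t$ such that, for all $\theta\in\Theta$ and $\beta,\tilde\beta\in\Br$:

\noindent(i) Under $P_\theta$, $s_n(\beta)=n^{-1}\sum_{t=1}^nf_t+R_n$, where $f_t=f(\theta,\beta;\varepsilon_t,\varepsilon_{t-1},\dots)$ has mean $L(\theta,\beta)$, $\|f_t\|_{L^{2+c}}\le C$, and $\|R_n\|_{L^2}\le C/n$.

\noindent(ii) Replacing $\varepsilon_0$ by an independent copy changes $f_t$, $t\ge0$, by at most $C(1+t)^{-1-c}$ in $L^2$.

\noindent(iii) $\cI$ is the long-run covariance kernel of $f_t$, $\|D\|\le C$, and $D$ and $\cI$ are H\"older continuous in $\theta$ with exponent $c$ and constant $C$.

\head{Proposition 1:} Under B3, Assumption B1(ii) holds, and every $k_T\to\infty$ with $\log k_T=o(\log T)$ is admissible. In particular, one may take $k_T=\lceil\log T\rceil$.\fin

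\subsection{Optimality}

We first compare $\Omega(\theta^0)$ with the variances of the existing estimators. In this subsection we write $D(\beta)$ and $\cI(\beta,\tilde\beta)$ for the values at $\theta^0$, so that $D_0=D(\beta^0)$ and $\cI^0=\cI(\beta^0,\beta^0)$.

\head{Proposition 2:} Let B1 and B2 hold.

\noindent(i) If $\cI^0$ is nonsingular and $D_0$ has rank $d$, then $\Omega(\theta^0)\le\Omega^*$. Equality holds if and only if $D(\beta)=\cI(\beta,\beta^0)[\cI^0]^{-1}D_0$ for all $\beta\in\Br$.

\noindent(ii) If B0 holds and $\beta^0$ lies in the closure of $\mathrm{Int}(\Br)$, then $\Omega(\theta^0)\le\Omega_W(b)$ for every $W$ and every $b$ such that $D_b$ has rank $d$.\fin

The condition in (i) is the redundancy condition of Breusch, Qian, Schmidt and Wyhowski (1999), imposed at every admissible $\beta$ at once.

For a lower bound that also covers nonlinear procedures, consider the Gaussian limit of the matching problem. Under $\theta_T=\theta^0+h/\sqrt T$, center the observed score, and the score of $HT$ observations simulated at $\theta^0$, at a common reference function, and multiply by $\sqrt T$. Since $L$ is intractable, the reference function is known only up to an offset $\Delta(\cdot)/\sqrt T$. The limits are
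\begin{equation}\label{exp}
X(\beta)=D(\beta)h+\Delta(\beta)+Z(\beta),\qquad Y(\beta)=\Delta(\beta)+H^{-1/2}\tilde Z(\beta),\qquad\beta\in\Br,
\end{equation}
where $\tilde Z$ is an independent copy of $Z$. Call a possibly randomized estimator $\hat h(X,Y)$ \emph{regular} if the law of $\hat h-h$ depends on neither $h$ nor $\Delta$. The limits of the FR and CFS estimators in Theorem 1 are linear in $X-Y$ and regular. Invariance to $\Delta$ parallels the invariance to ``boundary bias'' in FR.

\head{Theorem 3:} Under B1 and B2(ii), the error of every regular estimator in \eqref{exp} is distributed as the sum of a $N(0,(1+1/H)\Omega(\theta^0))$ vector and an independent vector.\fin

Thus Theorem 2(ii) attains the bound. Assumption B2(ii) is also necessary: if $D(\cdot)u=0$, then \eqref{exp} has the same law at $h$ and $h+u$, and no regular estimator exists.

\subsection{Which Constraints Matter?}

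Let $\breve{\mathbf B}\supset\Br$ be connected and open. Call the model \emph{analytic} if B1 holds with $\breve{\mathbf B}$ in place of $\Br$, and if $L$, $D$ and $\cI$ are real-analytic in the auxiliary parameters for each $\theta$. Say that $\Br$ \emph{implies an equality} if some real-analytic function on $\breve{\mathbf B}$ vanishes on $\Br$ without vanishing identically. A set with nonempty interior, however small and wherever placed, implies no equality.

\head{Theorem 4:} (i) Suppose that $\Br$ implies no equality. In every analytic model, B2 holds for $\Br$ if and only if it holds for $\breve{\mathbf B}$, and then $\Omega(\theta^0;\Br)=\Omega(\theta^0;\breve{\mathbf B})$.

\noindent(ii) If $\Br$ implies an equality, there is an analytic model that satisfies B2 and has $\Omega(\theta^0;\Br)=2\,\Omega(\theta^0;\breve{\mathbf B})>0$.\fin

FR argue that constraints add no information about $\theta$. Part (i) shows that inequality constraints remove none either, even when $\Br$ is far from the best-fitting auxiliary value.

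\section{Illustrative Examples}

In both examples, $\cF(\theta)$ is the Fisher information per observation of the \emph{structural} model. Theorem 2 applies on all of $\Theta$ with $k_T=\lceil\log T\rceil$.

\subsection{Stochastic Volatility}

Let $\Theta\subset\R\times(-1,1)\times(0,\infty)$. Let $\Br$ be a compact subset of $\{\psi>0,\ \varphi\ge0,\ 0\le\pi<1,\ \nu>2\}$ that is the closure of its interior and contains a point with $\pi=0$. This allows $\varphi=0$. It also allows the constraints $\varphi+\pi\le1$ and $\varphi\ge0.025$ used by CFS.

\head{Proposition 3:} In Example 1:

\noindent(i) B1 and B3 hold, and B2 holds at every point of $\Theta$.

\noindent(ii) $\Omega(\theta)$ depends on $\Br$ only through the set of values that $\pi$ takes in $\Br$.

\noindent(iii) If $\delta=0$, then $\Omega(\theta)=\cF(\theta)^{-1}$.\fin

The case $\delta=0$ is the one FR use to illustrate a pseudo-true value with $\varphi^0=0$. There the GARCH parameters are unidentified, yet the GARCH score function carries all the information about $\theta$. By Theorem 2(i), the limiting variance is at most $(1+1/H)\cF(\theta^0)^{-1}$ along every sequence that approaches such a point.

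\subsection{$\alpha$-Stable Model}

Let $\Theta\subset\{1<\alpha\le2,\ |\tau|\le|\tan(\pi\alpha/2)|,\ \sigma>0\}$. This set may contain Gaussian laws, since the convex cone $|\tau|\le\pi(2-\alpha)/2$ is allowed. Let $\Br$ be any compact set of skew-t parameters with nonempty interior.

\head{Proposition 4:} In Example 2:

\noindent(i) B1 and B3 hold, and B2 holds at every point of $\Theta$.

\noindent(ii) $\Omega(\theta)=\cF(\theta)^{-1}$ wherever $\cF(\theta)$ is finite.

\noindent(iii) If $\alpha=2$, then $\Omega(\theta)=\mathrm{diag}(0,0,2\sigma^2,\sigma^2/2)$.\fin

The Fisher information is finite for $1<\alpha<2$ and $|\gamma|<1$ (DuMouchel, 1973). The four-parameter skew-t model is thus fully informative under $\nu\le2$, or under any other such constraint. By (iii) and Theorem 2(i), $\sqrt T(\widehat\alpha_T-\alpha_T)\to_P0$ along every sequence that approaches a Gaussian law. No fixed finite list of scores has zero variance for $\alpha$ there, because a combination of scores that is sensitive to $\alpha$ is a nonconstant function of $y$.

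\section{Conclusion}

Asymptotic normality of I-I does not require a well-behaved auxiliary estimator. Matching the score function on the constrained set gives a Gaussian limit along all drifting sequences, uniformly valid confidence sets, and the smallest variance that the limit experiment allows. For analytic models, that variance does not depend on the inequality constraints.

Our results are asymptotic. We offer no simulation evidence, and convergence to the bound may be slow. Theorem 3 concerns the limit experiment of the scores, not estimators that use other features of the data. In the SV model, we do not claim the Cram\'er-Rao bound for $\delta\ne0$, and we have not determined whether restricting the range of $\pi$ loses information.

\appendix
\section{Proofs of Main Results}

Throughout, $C$ denotes a constant that may change from line to line.

\begin{proof}[Proof of Theorem 1]
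The argument follows Pakes and Pollard (1989). By B0, $\hat b\to_Pb$. Put $\hat L(\theta)=L(\theta,\hat\beta^r_T)+\nabla L(\theta,\hat\beta^r_T)\hat b$. Then $\hat L$ and its derivative converge in probability to those of $L_b$, uniformly on $\Theta$. Since $s_T(\hat\beta_T^r)+\nabla s_T(\hat\beta^r_T)\hat b=0$, we have exactly
\[
\bar m(\theta)=(s_{TH}-s_T)+(\nabla s_{TH}-\nabla s_T)\hat b=\hat L(\theta)-\hat L(\theta_T)+T^{-1/2}\nu_T(\theta),
\]
with all scores evaluated at $\hat\beta^r_T$; the last equality defines $\nu_T$. The data have the law of a simulated path at $\theta_T$ and are independent of the simulations. So B0(ii) gives $\sup_\theta\|\nu_T(\theta)\|=O_P(1)$ and $\nu_T(\theta_T)\to_dN(0,(1+1/H)\cI_b)$. It also gives $\nu_T(\check\theta)=\nu_T(\theta_T)+o_P(1)$ whenever $\check\theta\to_P\theta^0$.

The criterion at the estimator is at most its value at $\theta_T$, up to $o_P(1/T)$. Hence $\hat L(\widehat\theta^s_{T,H})-\hat L(\theta_T)=O_P(T^{-1/2})$. Identification gives consistency, and the rank condition gives $\hat h=\sqrt T(\widehat\theta^s_{T,H}-\theta_T)=O_P(1)$. For any $h=O_P(1)$,
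\[
\sqrt T\,\bar m(\theta_T+h/\sqrt T)=D_bh+\nu_T(\theta_T)+o_P(1).
\]
Let $h^*=-(D_b'WD_b)^{-1}D_b'W\nu_T(\theta_T)$, which is feasible with probability tending to one. Comparing the criterion at $\hat h$ and $h^*$ yields $(\hat h-h^*)'D_b'WD_b(\hat h-h^*)=o_P(1)$, which proves the claim. For CFS, replace $\hat b$ by $0$ in the middle and right members of the first display.
\end{proof}

\begin{proof}[Proof of Lemma 1]
(i) By B2(ii) and continuity in $\beta$, the kernels of the $D_k(\theta^0)$ decrease to $\{0\}$. So some $D_{k_1}(\theta^0)$ has rank $d$. By continuity of $D_{k_1}$ and convexity of $\Theta$, both inequalities hold for $k=k_1$ when $\theta,\theta'$ lie in a small relatively open ball $U_1$ around $\theta^0$. By B2(i), the increasing open sets $\{\theta':L_k(\theta')\ne L_k(\theta^0)\}$ cover the compact set $\Theta\setminus U_1$. Hence, for some $k_0\ge k_1$, $\|L_{k_0}(\theta')-L_{k_0}(\theta^0)\|$ is bounded away from zero on that set. The same is true with $\theta^0$ replaced by any $\theta$ in a smaller ball $U$. Since $\Theta$ is bounded and the norms increase with $k$, (i) follows.

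(ii) Let $Z_k$ stack $Z(\beta_1),\dots,Z(\beta_k)$. Since $A_kD_k=\Id$, we have $(v'A_kZ_k,v)\in\cE$, so $\Omega\le V_k$. Also $\Omega_k=V_k+A_kA_k'/k$, and
\[
v'\Omega_kv=\min\{a'\cI_ka+\|a\|^2/k:D_k'a=v\}.
\]
Padding $a$ with zeros shows that this is nonincreasing in $k$. By continuity in $\beta$, the pair $(v'\xi,v)$ is a limit of pairs $(a'Z_k,D_k'a)$. A vanishing correction to the first $k_0$ blocks of $a$ makes $D_k'a=v$ exactly. Fixing each such $a$ and letting $k\to\infty$ gives $\lim_kv'\Omega_kv\le v'\Omega v$.
\end{proof}

\begin{proof}[Proof of Lemma 2]
Convergence in $\mathcal W_2$ is equivalent to convergence in law together with convergence of second moments (Villani, 2009, Theorem 6.9). By B1, compactness of $\Theta$ and a subsequence argument, $r_{k,T}\to0$ for each fixed $k$. Let $\bar k_T$ be the largest $k\le T$ with $N_k^kr_{k,T}\le1$, or $1$ if there is none. Then $\bar k_T\to\infty$. Both $N_k$ and $r_{k,T}$ are nondecreasing in $k$. For $k_T\le\bar k_T$ and large $T$, we therefore have $N_{k_T}^ar_{k_T,T}\le N_{\bar k_T}^{a-\bar k_T}\to0$.
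\end{proof}

\begin{proof}[Proof of Theorem 2]
Write $k=k_T$, $N=N_k$ and $r=r_{k,T}$, and let $D,\cI,W,A$ denote $D_k,\cI_k,W_k,A_k$ at $\theta_T$. Call a sequence \emph{negligible} if it is $o_P(N^{-a})$ for every $a$, and \emph{moderate} if it is $O_P(N^a)$ for some $a$. The product of a negligible and a moderate sequence is negligible. By admissibility, $r$ and all positive powers of $\epsilon$ are negligible. For large $T$, every $\theta$ and every $n\ge\sqrt T$,
\begin{equation}\label{mom}
nE_\theta\|S_{n,k}-L_k(\theta)\|^2\le(\sqrt N+r)^2\le4N.
\end{equation}

\emph{Step 1.} Let $R$ be $\|S_T-L_k(\theta_T)\|$ plus the maximum of $\|\tilde S_{n_0}(\theta)-L_k(\theta)\|$ over the net. By \eqref{mom}, $R=O_P(N\epsilon^{-d/2}T^{-1/4})=O_P(N\epsilon)$. Some point of the net is within $\epsilon$ of $\theta_T$, and $L_k$ is $N$-Lipschitz. Lemma 1(i) and the definition of $\tilde\theta$ then give
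\[
c_0\|\tilde\theta-\theta_T\|\le\|L_k(\tilde\theta)-L_k(\theta_T)\|\le N\epsilon+2R=O_P(N\epsilon).
\]
So the event $\mathcal A=\{\|\tilde\theta-\theta_T\|\le\sqrt\epsilon\}$ has probability tending to one. On $\mathcal A$, for large $T$, all simulations of Steps 2 and 3 take place within $2\sqrt\epsilon$ of $\theta_T$.

We couple the normalized statistics with Gaussian vectors, in the order in which they are drawn. This applies to the data and, on $\mathcal A$, to each later path. Given the past, the normalized statistic has a law within $\mathcal W_2$-distance $r$ of $N(0,\cI)$. Optimal couplings can be chosen measurably (Villani, 2009, Corollary 5.22). On an enlarged space we can thus attach to it a vector with conditional law $N(0,\cI)$, at conditional $L^2$-distance at most $r$. Off $\mathcal A$, attach independent $N(0,\cI)$ vectors. All the attached vectors are then iid $N(0,\cI)$.

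\emph{Step 2.} Each column of $\hat D-D$ has conditional bias at most $r$ on $\mathcal A$. Its noise is $O_P(NT^{-1/4}/\epsilon)=O_P(N\epsilon^{d/2})$. In $\hat\cI$, replacing the draws by their Gaussian partners costs $O_P(Nr)$, and the Gaussian sample covariance has error $O_P(N\sqrt\epsilon)$. So $\hat D-D$ and $\hat\cI-\cI$ are negligible. Moreover, $\|W\|,\|\hat W\|\le k$ and
\[
c_0^2(N+1)^{-1}\Id\le D'WD\le kN^2\,\Id.
\]
Hence $A$, $\Omega_k(\theta_T)$ and $\Omega_k(\theta_T)^{-1}$ are moderate. The identity $M^{-1}-M_1^{-1}=M^{-1}(M_1-M)M_1^{-1}$ shows that $\hat W-W$, $\hat D'\hat W\hat D-D'WD$, $\hat\Omega-\Omega_k(\theta_T)$ and $\hat A-A$ are negligible. Since $AD=\Id$, so is
\[
\chi=\sup\{\|\Id-\hat AD_k(\theta)\|:\theta\in\Theta,\ \|\theta-\theta_T\|\le2\sqrt\epsilon\}.
\]

\emph{Step 3.} Define
\begin{gather*}
e_j=\vartheta_j-\theta_T,\qquad U_0=\sqrt T\{S_T-L_k(\theta_T)\},\qquad U_j=\sqrt{n_j}\{\tilde S_{n_j}(\bar\vartheta_j)-L_k(\bar\vartheta_j)\},\\
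u_j=\hat A(T^{-1/2}U_0-n_j^{-1/2}U_j),\qquad w_j=\bar\vartheta_j-\theta_T-\hat A\{L_k(\bar\vartheta_j)-L_k(\theta_T)\}.
\end{gather*}
Then \eqref{rec} reads $e_{j-1}=\frac12(e_j+w_j+u_j)$, so that
\begin{equation}\label{unroll}
\widehat\theta_T-\theta_T=2^{-J}e_J+\sum_{j=1}^J2^{-j}w_j+\sum_{j=1}^J2^{-j}u_j.
\end{equation}
On $\mathcal A$, the projection is onto a convex set containing $\theta_T$. Hence $\|w_j\|\le\chi\|\bar\vartheta_j-\theta_T\|\le\chi\|e_j\|$.

Put $\lambda=2^{\kappa-1}$, so that $1/2<\lambda<1/\sqrt2$. With probability tending to one, $\|e_{j-1}\|\le\lambda\|e_j\|+\|u_j\|$ for all $j$. Iterating, and using $\sum_j(2\lambda)^{-j}<\infty$, we get
\[
\sum_{j=1}^J2^{-j}\|e_j\|\le C\lambda^J\|e_J\|+C\sum_{j=1}^J\lambda^j\|u_j\|.
\]
Since $2^J>H\sqrt T/2$, we have $\sqrt T\lambda^J\le C\epsilon^{-1/2}$. So $\sqrt T\lambda^J\|e_J\|=O_P(N\sqrt\epsilon)$ is negligible. Next,
\[
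\sqrt T\sum_j\lambda^j\|u_j\|\le\|\hat A\|\sum_j\lambda^j\big(\|U_0\|+2^{j/2}H^{-1/2}\|U_j\|\big),
\]
which is moderate by \eqref{mom}, because $\lambda\sqrt2<1$ and $n_j\ge\sqrt T$. The first two terms of \eqref{unroll}, multiplied by $\sqrt T$, are therefore negligible.

In the third term, replace $\hat A$ by $A$ and each $U_j$ by its Gaussian partner $G_j$. Since $\sum_j2^{-j}(T/n_j)^{1/2}\le C$, the error after multiplication by $\sqrt T$ is negligible. What remains is
\[
A\Big\{(1-2^{-J})G_0-\sum_{j=1}^J2^{-j}(T/n_j)^{1/2}G_j\Big\}.
\]
This vector is centered Gaussian with variance $\{(1-2^{-J})^2+\sum_j4^{-j}T/n_j\}V_T$, and the factor in braces is $1+1/H+O(T^{-1/2})$. This proves the representation in (i), with a negligible remainder.

By Lemma 1(ii), for each fixed $l\ge k_0$ and large $T$,
\begin{equation}\label{sandwich}
\Omega(\theta_T)\le V_T\le\Omega_k(\theta_T)\le\Omega_l(\theta_T)\to\Omega_l(\theta^0).
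\end{equation}
Letting $l\to\infty$ completes (i).

(ii) If $\Omega$ is continuous at $\theta^0$, then \eqref{sandwich} shows that $V_T$ and $\Omega_k(\theta_T)$ tend to $\Omega(\theta^0)$. Suppose instead that $\theta_T-\theta^0=O(T^{-1/2})$. Then $\|D-D_k(\theta^0)\|\le r$ for large $T$. Also $N(0,\cI)$ and $N(0,\cI_k(\theta^0))$ are within $\mathcal W_2$-distance $2r$, so $\cI-\cI_k(\theta^0)$ is negligible. As in Step 2, $V_T-V_k(\theta^0)$ and $\Omega_k(\theta_T)-\Omega_k(\theta^0)$ tend to zero. Lemma 1(ii) gives the result.

(iii) By compactness, it suffices to consider convergent sequences $\theta_T$. The remainder in (i) is negligible and $\Omega_k(\theta_T)^{-1}$ is moderate. So the quadratic form, divided by $1+1/H$, equals $\mathcal G_T'\Omega_k(\theta_T)^{-1}\mathcal G_T+o_P(1)$. Since $V_T\le\Omega_k(\theta_T)$, the leading term is stochastically no larger than $\chi^2_d$.
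\end{proof}

\begin{proof}[Proof of Proposition 1]
We use Theorem 1.1 of Zhai (2018). It states that if $X_1,\dots,X_m$ are iid centered vectors in $\R^p$ with covariance $\Sigma$ and $\|X_i\|\le B$, then
\[
\mathcal W_2\Big(m^{-1/2}\sum_iX_i,\;N(0,\Sigma)\Big)\le5\sqrt p\,B(1+\log m)/\sqrt m.
\]
For a centered $X$, let $g(X)$ be its $\mathcal W_2$-distance to $N(0,\Var X)$. Considering a Gaussian pair with the same joint covariance as $(X,X')$ gives $|g(X)-g(X')|\le2\|X-X'\|_{L^2}$.

Let $F_t$ stack the centered $f_t$ at any $k$ auxiliary values. Write $F_t=\sum_{j\ge0}F_{t,j}$, where
\[
F_{t,j}=E[F_t\mid\varepsilon_{t-j},\dots,\varepsilon_t]-E[F_t\mid\varepsilon_{t-j+1},\dots,\varepsilon_t].
\]
By B3(ii), $\|F_{t,j}\|_{L^2}\le C\sqrt k(1+j)^{-1-c}$. Also $F_{t,j}$ and $F_{t',j'}$ are uncorrelated unless $t-j=t'-j'$. Hence the autocovariance at lag $l\ge0$ has norm at most $Ck(1+l)^{-1-c}$, and $\Var(n^{-1/2}\sum_tF_t)$ is within $Ckn^{-c}$ of $\cI_k$.

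Put $m=\lceil n^{c/20}\rceil$, and modify $n^{-1/2}\sum_tF_t$ in three ways.
\begin{enumerate}
\item Drop the terms $F_{t,j}$ with $j\ge m$. This costs $C\sqrt k\,m^{-c}$ in $L^2$, and leaves $m$-dependent summands.
\item Truncate each coordinate at level $m^{3/c}$, and recenter. By the moment bound and $m$-dependence, this costs $C\sqrt{km}\,m^{-3/2}$.
\item Keep only complete blocks of length $m^3$, separated by gaps of length $m$. This costs $C\{km(m^{-2}+m^3/n)\}^{1/2}\le C\sqrt{k/m}$.
\end{enumerate}
The remaining block sums are iid and bounded by $C\sqrt k\,m^{3+3/c}\le C\sqrt k\,n^{3/10}$. By Zhai's theorem, $g$ of the modified sum is at most $Ckn^{-1/5}(1+\log n)$. Thus $g(n^{-1/2}\sum_tF_t)\le Ckn^{-c'}$ for some $c'>0$.

Finally, centered Gaussian laws in $\R^p$ with covariances $\Sigma,\Sigma'$ are within $\mathcal W_2$-distance $\sqrt p\,\|\Sigma-\Sigma'\|^{1/2}$. With the bound on $R_n$ and B3(iii), this gives B1(ii), as well as $r_{k,T}\le CkT^{-c''}$ for some $c''>0$. Since $N_k\le Ck$, the claim follows.
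\end{proof}

\begin{proof}[Proof of Proposition 2]
(i) Let $\xi^*=\Omega^*D_0'[\cI^0]^{-1}Z(\beta^0)$. Then $(v'\xi^*,v)\in\cE$ and $\Var\,\xi^*=\Omega^*$, so $\Omega(\theta^0)\le\Omega^*$. If equality holds, then $\xi=\xi^*$ by uniqueness in \eqref{bound}, and \eqref{cov} is the stated condition. Conversely, the condition gives $E[\zeta\xi^*]=\Omega^*v$ for all $(\zeta,v)\in\cE$. So $\xi^*$ is orthogonal to $\{\zeta:(\zeta,0)\in\cE\}$, and equals $\xi$.

(ii) Let $\beta$ be interior to $\mathcal N$. For small $t$, the identity $Z(\beta+tb)-Z(\beta)=\int_0^t\dot Z(\beta+wb)b\,dw$ passes from the sample processes to their limit. The analogous identity holds for $D$. A Gaussian process with continuous paths is $L^2$-continuous. Taking difference quotients, and then letting $\beta\to\beta^0$, shows that $(a'\{Z(\beta^0)+\dot Z(\beta^0)b\},D_b'a)\in\cE$ for every $a$. Now take $a=WD_b(D_b'WD_b)^{-1}v$ in \eqref{bound}.
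\end{proof}

\begin{proof}[Proof of Theorem 3]
We use the characteristic function proof of H\'ajek's convolution theorem (see Bickel, Klaassen, Ritov and Wellner, 1993). Write $\Omega=\Omega(\theta^0)$, and work under $h=0$ and $\Delta=0$. Let $\tilde\xi$ be the copy of $\xi$ built from $\tilde Z$, and let $\Gamma=\xi-H^{-1/2}\tilde\xi$. Its variance is $\Sigma=(1+1/H)\Omega$.

By \eqref{cov}, tilting the law by $\exp(v'\Gamma-v'\Sigma v/2)$ shifts $X$ by $D(\cdot)\Omega v$ and $Y$ by $-D(\cdot)\Omega v/H$. The result is \eqref{exp} with $h=\Sigma v$ and $\Delta=-D(\cdot)\Omega v/H$. If $\Lambda$ is the characteristic function of the error, regularity gives
\[
\Lambda(t)=E\exp\{it'(\hat h-\Sigma v)+v'\Gamma-v'\Sigma v/2\}\quad\text{for all }v\in\R^d.
\]
The right side is entire in $v$. Setting $v=-it$ gives $\Lambda(t)=e^{-t'\Sigma t/2}\,Ee^{it'(\hat h-\Gamma)}$.
\end{proof}

\begin{proof}[Proof of Theorem 4]
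(i) The analytic functions $L(\theta,\cdot)-L(\theta^0,\cdot)$ and $D(\theta^0,\cdot)u$ vanish on $\Br$ only if they vanish on $\breve{\mathbf B}$. This proves the claim about B2.

Since $\cI$ is analytic, $Z$ is infinitely differentiable in mean square. For each multi-index $\gamma$ and coordinate $i$, locally uniformly in $\beta$,
\[
E|\partial^\gamma Z_i(\beta)|^2=\partial_\beta^\gamma\partial_{\tilde\beta}^\gamma\cI_{ii}(\theta^0;\beta,\tilde\beta)\big|_{\tilde\beta=\beta}\le C^{2|\gamma|+2}(\gamma!)^2.
\]
By the Cauchy-Schwarz inequality, $\beta\mapsto E[\zeta Z(\beta)]$ is then analytic for every $\zeta\in L^2$. If $(\zeta,u)$ is orthogonal to $\cE(\Br)$, the analytic function $E[\zeta Z(\beta)]+D(\theta^0,\beta)u$ vanishes on $\Br$, and hence on $\breve{\mathbf B}$. So $\cE(\Br)=\cE(\breve{\mathbf B})$.

(ii) Let $\chi$ be analytic, zero on $\Br$, and not identically zero. Take $y_t\sim_{iid}N((\theta,\theta)',\Id)$ and $Q_n(\beta)=\mathbf e_1'\beta\,\bar y_1+\chi(\beta)^2\bar y_2$. On $\Br$ the scores span $\bar y_1$ alone, so B2 holds and the bound is $1$. Since $\chi^2$ is not constant, the scores on $\breve{\mathbf B}$ span $\bar y_1$ and $\bar y_2$, and the bound is $1/2$.
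\end{proof}

The last two proofs use the following fact.
\begin{quote}
(S) If $M$ is a finite signed measure on $[0,\infty)$, and $\int(w+z)^{-1}dM(z)=0$ for all $w$ in an open interval of $(0,\infty)$, then $M=0$.
\end{quote}
Indeed, the integral is analytic in $w>0$ and is the Laplace transform of the Laplace transform of $M$.

\begin{proof}[Proof of Proposition 3]
\emph{Assumptions B1 and B3.} Put
\[
x_t=y_t^2=e_t^2\exp\Big\{\frac{\alpha}{1-\delta}+\sigma_v\sum_{j\ge0}\delta^jv_{t-j}\Big\},\qquad K_t=\sum_{j\ge0}\pi^jx_{t-1-j},\qquad K_t'=\frac{\partial K_t}{\partial\pi}.
\]
The following bounds hold in every $L^p$, uniformly over $\Theta\times\Br$, for some $\rho<1$. The variables $x_t,K_t,K_t'$ and their first two $\theta$-derivatives are bounded. Replacing $(e_0,v_0)$ by an independent copy changes $x_t,K_t,K_t'$ by $O(\rho^t)$. Setting $x_s=0$ for $s\le0$, which is the effect of the starting value, changes them and their $\theta$-derivatives by $O(\rho^t)$.

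With $\sigma_t^2=\psi/(1-\pi)+\varphi K_t\ge\psi$, the stationary auxiliary log-density is a function of $\nu$ plus
\[
\frac\nu2\log\sigma_t^2-\frac{\nu+1}2\log\Big(\sigma_t^2+\frac{x_t}{\nu-2}\Big).
\]
Its score $f_t$ is therefore a smooth function of $(x_t,K_t,K_t')$, whose derivatives have polynomial growth, uniformly over $\Br$. H\"older's inequality now gives B3(i) and B3(ii). It also shows that $D$ is bounded and Lipschitz in $\theta$, and that $\partial E_\theta s_n/\partial\theta'\to D$. Increasing $\rho$ if necessary, the autocovariance at lag $l$ is $O(\rho^{|l|})$, and it is Lipschitz in $\theta$ uniformly in $l$. Its increment is thus at most $C\rho^{|l|/2}\|\theta-\theta'\|^{1/2}$, and summing over $l$ gives B3(iii). Dominated convergence gives B1(i).

\emph{Part (ii).} Fix $\pi$. Let $(\psi,\varphi,\nu)$ vary in a small complex neighborhood of a point of $O=(0,\infty)^2\times(2,\infty)$. The real parts of both arguments of the logarithms stay bounded below by a positive constant. So $f_t$ is holomorphic and obeys the same bounds. It follows that $L$, $D$ and $\cI$ are analytic in $(\psi,\varphi,\nu)\in O$, and the proof of Theorem 4(i) applies to each fixed $\pi$.

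Let $\Pi$ be the set of values of $\pi$ in $\Br$. The values whose section of $\Br$ has nonempty interior are dense in $\Pi$. By continuity in $\beta$, neither $\cE$ nor the validity of B2 changes when $\Br$ is replaced by $\{\beta:(\psi,\varphi,\nu)\in O,\ \pi\in\Pi\}$. This proves (ii), and allows us to use all scores with $\pi=0$.

\emph{Assumption B2.} At $\pi=0$, twice the score for $\psi$ is the bounded function
\begin{equation}\label{psi}
\frac{\nu}{\psi+\varphi x_{t-1}}-\frac{\nu+1}{\psi+\varphi x_{t-1}+x_t/(\nu-2)}.
\end{equation}
We claim that a finite signed measure $M$ on $(0,\infty)^2$ that annihilates \eqref{psi} for all $(\psi,\varphi,\nu)\in O$ is zero. Letting $\nu\downarrow2$ shows that $M$ annihilates the first term, and hence also the second. By (S), the image of $M$ under $\varphi x_{t-1}+ax_t$ is zero for all $\varphi,a>0$. So the Laplace transform of $M$ vanishes, and $M=0$.

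Apply the claim to the difference of the laws of $(x_t,x_{t-1})$ at two values of $\theta$. Apply it also to the derivative of that law in a direction $u$. This derivative is a finite signed measure with finite logarithmic moments, since the law is a mixture over the nondegenerate Gaussian pair $(\ln h_t,\ln h_{t-1})$. Up to known constants, the mean, variance and first autocovariance of $\ln x_t$ are
\[
\frac{\alpha}{1-\delta},\qquad\frac{\sigma_v^2}{1-\delta^2},\qquad\frac{\delta\sigma_v^2}{1-\delta^2}.
\]
These form an injective function of $\theta$ with nonsingular Jacobian. Both parts of B2 follow.

\emph{Part (iii).} At $\delta=0$ the pairs $(h_t,y_t)$ are iid. The structural score is the conditional expectation of the complete-data score. It equals a square-integrable function of $x_1$ plus $\sum_{t\ge2}\Psi_t$, where
\[
\Psi_t=\sigma_v^{-1}E\big[(v_t,\ v_t\ln h_{t-1},\ v_t^2-1)'\mid x_t,x_{t-1}\big].
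\]
The $\Psi_t$ are martingale differences, and $\cF=E\Psi_t\Psi_t'$. For a bounded $f=f(x_t,x_{t-1})$,
\[
\partial E_\theta f/\partial\theta=\sum_{|j|\le1}\Cov(\Psi_{t+j},f).
\]
In particular, $\cF$ is nonsingular, by the argument for B2(ii). The right side, and the long-run variance of $f$, are continuous in $f$ for the $L^2$ norm.

By the claim, linear combinations of \eqref{psi} are dense among square-integrable functions of $(x_t,x_{t-1})$. Approximating $v'\cF^{-1}\Psi_t$ produces a pair $(\zeta,v)\in\cE$ with $E\zeta^2=v'\cF^{-1}v$. So $\Omega\le\cF^{-1}$. Conversely, apply the Cram\'er-Rao inequality to $a'S_{n,k}$ and let $n\to\infty$. This gives $a'\cI_ka\ge a'D_k\cF^{-1}D_k'a$. Hence $V_k\ge\cF^{-1}$, and Lemma 1(ii) gives $\Omega\ge\cF^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition 4]
\emph{Assumptions B1 and B3.} Let $p_\theta$ be the inverse Fourier transform of $\phi_\theta$, which is defined for all $\alpha>1$, $\sigma>0$ and real $\tau,\mu$. The $\theta$-derivatives of order at most three of $\phi_\theta(t)$ and $\partial\phi_\theta(t)/\partial t$ are bounded by $Ce^{-|t|}$, locally uniformly in $\theta$. By Plancherel's theorem, $\theta\mapsto(1+|y|)p_\theta(y)$ is twice continuously differentiable into $L^2(\R)$. Hence $\int fp_\theta$ has two bounded $\theta$-derivatives, uniformly over functions with $|f|\le C(1+|y|)^{1/4}$. The skew-t scores are continuous in $\beta$ and bounded by $C\log(2+|y|)$ on $\Br$. This gives B1(i) and B3. Write $\dot p_\theta=\partial p_\theta/\partial\theta$.

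\emph{Completeness of the scores.} Let $M$ be a finite signed measure with a density and total mass zero, and suppose that it annihilates the scores for $\eta$ and $\ell$ on $\Br$. We claim that $M=0$. Fix the values of $\nu$ and $\omega$ at an interior point of $\Br$, and put $z_\pm=(y-\omega)^2_\pm$. Up to a term free of $y$, the log-density is
\[
-\tfrac{\nu+1}2\{\log(1+a_+z_+)+\log(1+a_-z_-)\},\qquad a_+=\frac1{\nu\ell^2\eta^2},\quad a_-=\frac{\eta^2}{\nu\ell^2}.
\]
The map $(\eta,\ell)\mapsto(a_+,a_-)$ is a diffeomorphism. So $M$ annihilates $z_\pm/(1+az_\pm)$, and hence $1/(1+az_\pm)$, for $a$ in an open interval. By (S), $M$ vanishes on both sides of $\omega$.

\emph{Assumption B2.} By the claim, $L(\theta,\cdot)=L(\theta',\cdot)$ implies $\phi_\theta=\phi_{\theta'}$. The modulus of $\phi_\theta$ determines $(\alpha,\sigma)$, and its phase then determines $(\mu,\tau)$, because $\alpha\ne1$. Similarly, $D(\theta,\cdot)u=0$ implies $u'\dot p_\theta=0$. It therefore implies the vanishing of
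\begin{equation}\label{dlog}
u'\frac{\partial\log\phi_\theta(t)}{\partial\theta}=iu_\mu t-|\sigma t|^\alpha\Big[(1-i\tau\,\mathrm{sign}\,t)\Big(u_\alpha\log|\sigma t|+\frac{\alpha u_\sigma}{\sigma}\Big)-iu_\tau\,\mathrm{sign}\,t\Big].
\end{equation}
The functions $t$, $t^\alpha$ and $t^\alpha\log t$ are linearly independent on $(0,\infty)$, so $u_\mu=u_\alpha=0$. Real and imaginary parts then give $u_\sigma=u_\tau=0$.

\emph{Parts (ii) and (iii).} Since the data are iid, we may identify $Z(\beta)$ with the centered score of one observation. Then $\cE$ is a closed subspace of $L_0^2(P_\theta)\oplus\R^4$, where $L^2_0$ denotes the mean-zero functions. By the claim,
\[
\cE^\perp=\{(\zeta,u):\zeta p_\theta+u'\dot p_\theta=0\}.
\]
If $\cF$ is finite, then $\dot p_\theta=\Psi p_\theta$ with $\Psi\in L_0^2$, and $\cF$ is nonsingular by \eqref{dlog}. So $\cE=\{(\zeta,E[\zeta\Psi]):\zeta\in L^2_0\}$, and \eqref{bound} gives $\Omega=\cF^{-1}$.

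If $\alpha=2$, then $\tau=0$ and $P_\theta=N(\mu,2\sigma^2)$. For $\zeta\in L^2_0$, the Fourier transform of $\zeta p_\theta$ is infinitely differentiable. But \eqref{dlog} is twice continuously differentiable at $t=0$ only if $u_\alpha=u_\tau=0$. So $\cE^\perp$ consists of the pairs $(-u_\mu\Psi_\mu-u_\sigma\Psi_\sigma,u)$ with $u_\alpha=u_\tau=0$, where $\Psi_\mu$ and $\Psi_\sigma$ are the Gaussian scores. Thus $(\zeta,v)\in\cE$ if and only if $E[\zeta\Psi_\mu]=v_\mu$ and $E[\zeta\Psi_\sigma]=v_\sigma$. These two scores are orthogonal, with variances $1/(2\sigma^2)$ and $2/\sigma^2$. Part (iii) follows from \eqref{bound}.
\end{proof}

\end{document}
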